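\documentclass[a4paper,10pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[english]{babel}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{LM}{Lemma}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{df}{Definition}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\newtheorem{concl}{Conclusion}[section]

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fZ}{\mathfrak{Z}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Fl}{\overline{\mathbb{F}}_\ell}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\bc}{\operatorname{bc}}

\title{\textbf{Distinguished families and exceptional poles of Asai integrals}}
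\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
For $K/F$ quadratic and $p$-adic, Matringe characterised the generic irreducible complex representations of $GL(n,K)$ distinguished by $GL(n,F)$ through an exceptional pole of their Asai $L$-function. We refine this equivalence to an isomorphism between a module of periods and a module of exceptional poles. We prove it for Noetherian families of generic irreducible representations in characteristic zero, and for projective representations with $\ell$-adic or $\ell$-modular coefficients. For the universal generic family over the integral Bernstein centre, we show that both modules are isomorphic to the ring of invariant functions on the moduli space of Langlands parameters of $U(n)$. The only assumption on the primes is $\ell\neq p$.
\end{abstract}

\section*{Introduction}

Throughout, $K/F$ is a quadratic extension of $p$-adic fields, $G=GL(n,K)$ and $H=GL(n,F)$. We call a representation $V$ of $G$ distinguished when its module of coinvariants $V_H$ is non zero. Over a field, this means that $V$ has a non zero $H$-invariant linear form.

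By \cite{Ka} and \cite{AKT}, distinction of a discrete series representation is detected by a pole of its Asai $L$-function at zero. Matringe extended this to all generic irreducible representations, for which the pole must be \emph{exceptional} (\cite{M10}, Theorem 2.1). His theorem led to the computation of the Asai $L$-functions of generic representations (\cite{M09}, \cite{M11}). It has analogues in odd characteristic (\cite{Jo}) and over archimedean fields (\cite{Ya}, \cite{JY}).

These results concern one complex representation at a time. The Langlands correspondence for $G$ is now known in families over $\ell$-adic rings (\cite{EH}, \cite{H2}, \cite{HM}), and one would like Matringe's theorem in the same generality. Dhar and Sharma obtained a necessary condition for distinction of a family, in terms of Asai $\gamma$-factors (\cite{DS}). There is an obstacle to an equivalence: Kurinczuk and Matringe showed that a distinguished cuspidal representation modulo $\ell$ loses its pole unless it is ``relatively banal'' (\cite{KM}).

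We attach to any smooth representation $V$ over a coefficient ring a module $\cE(V)$ of exceptional poles at zero, with a surjective residue map
$$\res_V:V_H\longrightarrow \cE(V).$$
Matringe's theorem says that $\res_V$ is bijective when $V$ is complex, generic and irreducible. In Theorem \ref{poles} we prove that it is bijective for all Noetherian families of such representations in characteristic zero, reduced or not, and for all projective representations, with no banality assumption. Thus the poles lost modulo $\ell$ reappear in a large enough family.

The largest generic family is Helm's universal module $\Gamma$, over a block $\fZ$ of the integral Bernstein centre. Let $\fZ^U$ be the ring of invariant functions on the moduli space of Langlands parameters of $U(n)$ whose base change lies in this block. Our principal result, Theorem \ref{universal}, states that $\fZ\to\fZ^U$ is onto and that
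$$\cE(\Gamma)\ \simeq\ \Gamma_H\ \simeq\ \fZ^U$$
for every $\ell\neq p$, the cases $\ell=2$ and $p=2$ included. So exceptional poles, distinction and base change from $U(n)$ define the same closed \emph{subscheme} of $\operatorname{Spec}\fZ$. As applications, we obtain a multiplicity one theorem for arbitrary co-Whittaker families, an exact formula for the periods of supercuspidal families, and the endomorphism ring of $C_c^\infty(H\backslash G)$ with integral or modular coefficients.

Over $\C$, the spectral theory of $H\backslash G$ is the subject of Beuzart-Plessis' Plancherel formula \cite{BP}, which we use, and of Coutens' trace Paley--Wiener theorem \cite{Co}. We claim no novelty for the complex fibre of the isomorphism $\Gamma_H\simeq\fZ^U$. For distinction of individual representations modulo $\ell$, see \cite{Se}, \cite{KMS} and \cite{CLL}.

The main step is Theorem \ref{cyclic}: an invariant linear form on a generic family is determined by its restriction to the compactly supported part of the Kirillov model. For irreducible complex representations this follows from \cite{AM}. Our proof compares two mirabolic subgroups, an idea which goes back to \cite{GK} (see also \cite{CS}), and then divides characteristic polynomials in the Bernstein centre. The appendix contains the invariant theory needed for $U(n)$.

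\section{Preliminaries}

We keep most of the notation of \cite{M10}. Thus $G_n=GL(n)$, $N_n$ is the upper unitriangular subgroup, and $P_n$ is the stabiliser of the row vector $\eta=(0,\dots,0,1)$. We write $U_n$ for the unipotent radical of $P_n$, and embed $G_m$ in the upper left corner of $G_n$. We put $N=N_n(K)$ and $P=P_n(K)$. Let $R_K$ be the ring of integers of $K$, let $\varpi$ be a uniformiser of $F$, and let $v_F$ be the valuation of $F$.

Fix a prime $\ell\neq p$, and a character $\mu$ of $K^*$ of finite order which extends the quadratic character $\eta_{K/F}$ of $F^*$. Let $\cO$ be the ring of integers of a finite extension of $W(\Fl)[1/\ell]$ containing $\sqrt p$ and the values of $\mu$. We identify an algebraic closure of its fraction field with $\C$. All coefficient rings are commutative $\cO$-algebras, and all representations are smooth. Haar measures give open pro-$p$ subgroups a volume in $p^{\mathbb Z}$. We write $D(Y)$ for the locally constant compactly supported functions $Y\to\cO$, and $D_0(F^n)$ for those in $D(F^n)$ which vanish at zero.

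We fix a character $\psi:K\to\cO^*$, trivial on $F$ and with conductor $R_K$. It exists because the different of $K/F$ has a generator of trace zero. It defines a non degenerate character of $N$ in the usual way.

The theory of derivatives of \cite{BZ} holds over $\cO$ (\cite{EH}, Section 3.1). For a representation $V$ of $G$, the derivative $V^{(k)}$ is the module of $(N_k(K),\psi)$-coinvariants of the normalised Jacquet module of type $(n-k,k)$. For $v\in V$, we write $\bar v$ for its class in $V^{(n)}$, and put $W_v(g)=\overline{gv}$. We use the unnormalised functors $\Phi^-\tau=\tau_{U_m(K),\psi}$ and $\Phi^+\sigma=\ind_{P_{m-1}(K)U_m(K)}^{P_m(K)}(\sigma\otimes\psi)$. The bottom piece of the Bernstein--Zelevinsky filtration is
$$\cK(V)=(\Phi^+)^{n-1}(\Phi^-)^{n-1}V\subset V,$$
and $v\mapsto W_v|_P$ identifies it with $\ind_N^P(\psi)\otimes V^{(n)}$.

The characters of $U_{m+1}(K)$ trivial on $U_{m+1}(F)$ form the subspace $F^m$ of $K^m$. Hence the $U_{m+1}(F)$-coinvariants of $\Phi^+\sigma$ are $\ind_{P_m(F)}^{G_m(F)}\sigma$, and Frobenius reciprocity gives, as in \cite{Ka},
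\begin{equation}\label{frob}
(\Phi^+\sigma)_{P_{m+1}(F)}\simeq\big(\ind_{P_m(F)}^{G_m(F)}\sigma\big)_{G_m(F)}\simeq(\sigma\otimes|\det|_F^{-1})_{P_m(F)}.
\end{equation}
By iteration, $v\mapsto\int_{N_n(F)\backslash P_n(F)}W_v(p)\,dp$ induces an isomorphism
\begin{equation}\label{kir}
\cK(V)_{P_n(F)}\simeq V^{(n)}.
\end{equation}

Let $A$ be Noetherian. An $A[G]$-module $V$ is \emph{co-Whittaker} if it is admissible, $V^{(n)}$ is free of rank one over $A$, and every non zero quotient of $V$ has non zero $n$-th derivative. Generic irreducible representations over an algebraically closed field are co-Whittaker. Let $\cZ_n$ be the centre of the category of smooth $\cO[G_n(K)]$-modules, and let $\Gamma_n=\ind_N^G\psi$ (compact induction).

\begin{thm}[\cite{H1}, \cite{H2}]\label{helm}
The category of smooth $\cO[G]$-modules is the product of the blocks cut out by the primitive idempotents $e$ of $\cZ_n$. The ring $\fZ=e\cZ_n$ is of finite type over $\cO$. The module $\Gamma=e\Gamma_n$ is finitely generated and projective over $\cO[G]$, and co-Whittaker over $\fZ$. If $V=eV$ is co-Whittaker over $A$, then $\fZ$ acts through a homomorphism $\fZ\to A$, and $V$ is a quotient of $\Gamma\otimes_\fZ A$.
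\end{thm}

We fix $e$, $\fZ$ and $\Gamma$. After splitting $A$ into a product, we may and do assume that co-Whittaker modules lie in this block.

Let $\mathcal X$ and $\mathcal X^U$ be the $\cO$-schemes of $\ell$-adically continuous Langlands parameters of $GL(n)$ over $K$, and of the quasi-split unitary group $U(n)$ of $K/F$. The dual group $GL_n$ acts on both by conjugation.

\begin{thm}\label{param}
\begin{description}
\item[a)] \emph{(\cite{DHKM})} The schemes $\mathcal X$ and $\mathcal X^U$ are reduced and flat over $\cO$. The parameters trivial on a given open normal subgroup of wild inertia form an open and closed subscheme, affine and of finite type.
\item[b)] \emph{(\cite{FS}, Theorem VIII.3.6)} On such a subscheme, the ring of invariants is generated by the functions $\varphi\mapsto f(\varphi(w_1),\dots,\varphi(w_r))$, where the $w_i$ are in the Weil group and $f$ is a $GL_n$-invariant regular function on the $r$-th power of the $L$-group.
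\item[c)] \emph{(\cite{HM})} The local Langlands correspondence induces an isomorphism $\cZ_n\simeq\cO[\mathcal X]^{GL_n}$.
\end{description}
\end{thm}

Part b) holds for all $\ell\neq p$ because $\pi_1(GL_n)$ has no torsion. In c) we use the unitary normalisation.

For $w$ in the Weil group $W_K$, let $\chi_{n,w}\in\cZ_n[t]$ be the characteristic polynomial of $w$ in the universal parameter. By b), c) and Donkin's theorem on invariants of matrices \cite{Do},
\begin{equation}\label{gen}
\text{the coefficients of the }\chi_{n,w}\text{ generate every finite product of blocks of }\cZ_n.
\end{equation}

We next recall the Jacquet modules of $\Gamma_n$ (\cite{BH}, Theorem 2.2). Write $n=m+k$, let $Q=MU_Q$ be the standard parabolic subgroup of $G$ of type $(m,k)$, and put $\omega_m=\left(\begin{smallmatrix}0&I_k\\ I_m&0\end{smallmatrix}\right)$. The open double coset is $N\omega_mQ$. For any other double coset $NxQ$, the character $\psi$ is non trivial on $N\cap xU_Qx^{-1}$, so this coset contributes nothing to the $U_Q$-coinvariants. Therefore, up to a power of the modulus character,
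\begin{equation}\label{jacq}
f\longmapsto\Big(x\mapsto\int_{U_Q}f(\omega_mxu)\,du\Big),\qquad x\in M,
\end{equation}
identifies the normalised Jacquet module of $\Gamma_n$ with $\Gamma_m\otimes\Gamma_k$. In particular $\Gamma_n^{(k)}\simeq\Gamma_m\otimes\Gamma_k^{(k)}$. The rings $\cZ_n$, $\cZ_m$ and $\cZ_k$ act on these modules, and as polynomials in commuting operators,
\begin{equation}\label{prod}
\chi_{n,w}=\chi_{m,w}\,\chi_{k,w}.
\end{equation}
Indeed, $\Gamma_m\otimes\Gamma_k$ is torsion free, so this can be checked over $\C$. There it expresses the compatibility of the Bernstein centre and of the Langlands correspondence with cuspidal supports.

Finally we collect the facts on complex representations that we shall use. For the notion of conjugate-orthogonal parameter, see \cite{GGP}.

\begin{prop}\label{complex}
\begin{description}
\item[a)] \emph{(\cite{Fl}, \cite{Ok}; see \cite{M10}, Proposition 1.1)} If $\pi$ is irreducible and distinguished, the space of $P_n(F)$-invariant linear forms on $\pi$ has dimension one.
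\item[b)] \emph{(\cite{M11}, with \cite{Ka}, \cite{AR}, \cite{He})} A generic irreducible representation with conjugate-orthogonal parameter is distinguished.
\item[c)] \emph{(\cite{BP}, Theorem 1)} The representation $L^2(H\backslash G)$ is a direct integral of tempered representations with conjugate-orthogonal parameters.
\end{description}
\end{prop}

\section{Invariant linear forms and Kirillov models}

For $r\geq1$, let $J_r$ be the group of $g\in G$ such that $(g-1)_{ij}\in\varpi^{r(1+2i-2j)}R_K$ for all $i,j$. It is a diagonal conjugate of a principal congruence subgroup, and $\psi_r(g)=\psi(\sum_i g_{i,i+1})$ is a character of it. We have $J_r=(J_r\cap N)\bar B_r$, where the lower triangular parts $\bar B_r$ shrink to $\{1\}$. As in \cite{Ba}, a vector on which some $J_r$ acts by $\psi_r$ is called a \emph{Howe vector}.

Let $w_n$ be the antidiagonal permutation matrix. The automorphism $g\mapsto w_n{}^tg^{-1}w_n$ preserves $H$, $N$ and $J_r$, and inverts $\psi$ and $\psi_r$. It takes $P$ to the stabiliser $P'$ of the first column basis vector $e_1$. We write $\cK'(V)$ for the analogue of $\cK(V)$ relative to $P'$.

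\begin{LM}\label{howe}
Let $V$ be a representation of $G$.
\begin{description}
\item[a)] A Howe vector $v$ lies in $\cK(V)\cap\cK'(V)$, and it is zero if $\bar v=0$.
\item[b)] The modules $\cK(V)$ and $\cK'(V)$ have the same image in $V_H$. This image is spanned by Howe vectors, and is a quotient of $V^{(n)}$.
\end{description}
\end{LM}

\begin{proof}
View $v$ as a section of a sheaf on the dual group $K^{n-1}$ of $U_n(K)$. It is supported on the characters which agree with $\psi$ on $J_r\cap U_n(K)$. These are the last rows of the matrices in $J_r\cap G_{n-1}(K)$, and none is zero. So $v$ lies in $\Phi^+\Phi^-V$ and is supported on $P_{n-1}(K)U_n(K)(J_r\cap P)$. Its value at $1$ transforms by $\psi_r$ under $J_r\cap P_{n-1}(K)$. By induction, $v\in\cK(V)$ and $W_v|_P$ is supported on $N(J_r\cap P)$. This gives a), by symmetry.

The map (\ref{kir}) thus sends $v$ to $\bar v$ times a power of $p$. Moreover every class in $V^{(n)}$ contains a Howe vector: choose a representative, choose $r$ such that $\bar B_r$ fixes it, and average over $J_r$ against $\psi_r^{-1}$. Hence Howe vectors span $\cK(V)_{P_n(F)}$. The same argument applies to $\cK'(V)$, and b) follows.
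\end{proof}

The next lemma extracts from an invariant linear form a linear form on a derivative. Put $N^m=U_{m+1}(K)\cdots U_n(K)$, so that $N^1=N$ and $N^n=\{1\}$.

\begin{LM}\label{level}
Let $C$ be an $\cO$-module, and let $\lambda:V\to C$ be a non zero $P_n(F)$-invariant linear map which vanishes on $\cK(V)$. There are an integer $1\leq m<n$ and a non zero linear map $\lambda':V\to C$ such that $\lambda'$ factors through $V^{(n-m)}$, and each $\lambda'(v)$ is a linear combination of the $\lambda(uv)$ with $u\in N^{m+1}$.
\end{LM}

\begin{proof}
We construct maps $\lambda_m:V\to C$ by descending induction, starting from $\lambda_n=\lambda$. The map $\lambda_m$ will transform by $\psi$ under $N^m$ and by a power of $|\det|_F$ under $P_m(F)$, and $\lambda_m(v)$ will be a linear combination of the $\lambda(uv)$ with $u\in N^m$.

Suppose that $\lambda_{m+1}$ is constructed, and let $v\in V$. Then $u\mapsto\lambda_{m+1}(uv)$ is a locally constant function on $U_{m+1}(F)\backslash U_{m+1}(K)\simeq F^m$, invariant under an open pro-$p$ subgroup of $G_m(F)$. Its Fourier transform is a $C$-valued distribution $\Theta_v$, invariant under the same group. This group has open orbits on $F^m-\{0\}$, so $\Theta_v$ is given there by a locally constant function. Let $\lambda_m(v)$ be the value of this function at $\psi$. Equivalently,
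$$\lambda_m(v)=\int_\Omega\lambda_{m+1}(uv)\psi(u)^{-1}du$$
for every large enough lattice $\Omega$ in $F^m$. The required properties follow from this formula.

Now $\lambda_1$ factors through $V^{(n)}$ and vanishes on $\cK(V)$, which maps onto $V^{(n)}$. So $\lambda_1=0$, and there is $m$ with $\lambda_m=0$ and $\lambda_{m+1}\neq0$. As $G_m(F)$ is transitive on $F^m-\{0\}$, all the distributions $\Theta_v$ at this step are supported at zero. Hence $\lambda_{m+1}$ is invariant under $U_{m+1}(K)$. It therefore factors through $V^{(n-m)}$, and we take $\lambda'=\lambda_{m+1}$.
\end{proof}

\begin{LM}\label{onto}
Let $n=m+k$ with $m,k\geq1$. Then $\omega_m^{-1}\cK'(\Gamma_n)$ maps onto $\Gamma_n^{(k)}$.
\end{LM}

\begin{proof}
Let $h_{n,r}\in\Gamma_n$ be the Howe vector supported on $NJ_r=N\bar B_r$ with value $1$ at $1$. Its translates by lower triangular matrices span the functions supported on the big cell whose restriction to the lower triangular group is left $\bar B_r$-invariant. Translates of the big cell cover $G$. So the submodules generated by the $h_{n,r}$ increase with $r$ and exhaust $\Gamma_n$.

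Since $\Gamma=e\Gamma_n$ is finitely generated, $eh_{n,r}$ generates it for large $r$. Its class then generates $\Gamma^{(n)}$ over $\fZ$. Otherwise this class would vanish modulo a maximal ideal $\fm$, and Lemma \ref{howe} a) would give $\Gamma/\fm\Gamma=0$, which is false. These remarks apply to every $n$ and every block.

Let $Y$ be the image of $\omega_m^{-1}\cK'(\Gamma_n)$ in $\Gamma_n^{(k)}=\Gamma_m\otimes\Gamma_k^{(k)}$. The map (\ref{jacq}) sends $\omega_m^{-1}h_{n,r}$ to $h_{m,r}\otimes h_{k,r}$ times a power of $p$. Hence $Y$ contains $h_{m,r}\otimes\bar h_{k,r}$ for all $r$.

The module $Y$ is stable under $\cZ_n$, because $\cK'$ is a functor. It is stable under $G_m(K)$, which lies in the stabiliser $\omega_m^{-1}P'\omega_m$ of $e_{m+1}$, and so it is stable under $\cZ_m$. By (\ref{prod}) and division by the monic polynomial $\chi_{m,w}$, the coefficients of $\chi_{k,w}$ act as polynomials in those of $\chi_{n,w}$ and $\chi_{m,w}$. They therefore preserve $Y$. Each element of $Y$ involves only finitely many blocks, so (\ref{gen}) shows that $Y$ is stable under $\cZ_k$.

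Let $e'\in\cZ_m$ and $e''\in\cZ_k$ be primitive idempotents. Taking $r$ large, we conclude that $Y$ contains $e'\Gamma_m\otimes(e''\Gamma_k)^{(k)}$. Thus $Y=\Gamma_n^{(k)}$.
\end{proof}

\begin{thm}\label{cyclic}
Let $V$ be a quotient of a direct sum of copies of $\Gamma_n$. Then $\cK(V)\to V_H$ is onto. In particular $V_H$ is spanned by Howe vectors, and is functorially a quotient of $V^{(n)}$.
\end{thm}

\begin{proof}
It is enough to treat $V=\Gamma_n$. Let $C$ be the cokernel of $\cK(V)\to V_H$, and suppose that the projection $\lambda:V\to C$ is non zero. Take $m$ and $\lambda'$ as in Lemma \ref{level}.

By Lemma \ref{howe} b), $\lambda$ vanishes on $\cK'(V)$. As $\omega_m\in H$, it also vanishes on $\omega_m^{-1}\cK'(V)$. This submodule is stable under $N^{m+1}$, since $N^{m+1}$ fixes $e_{m+1}$. So $\lambda'$ vanishes on it too. But $\lambda'$ factors through $V^{(n-m)}$, and Lemma \ref{onto} gives $\lambda'=0$, a contradiction. The last assertion now follows from Lemma \ref{howe} b).
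\end{proof}

With Theorem \ref{helm}, this gives multiplicity one in families.

\begin{cor}\label{multone}
Let $V$ be co-Whittaker over $A$. Then $V_H$ is a cyclic $A$-module, generated by any Howe vector whose class generates $V^{(n)}$.
\end{cor}

\section{Poles of Asai integrals and distinction in families}

Let $V$ be any $A[G]$-module. For $v\in V$ and $\phi\in D(F^n)$, put
$$\Psi(v,\phi)=\int_{N_n(F)\backslash H}W_v(h)\,\phi(\eta h)\,X^{v_F(\det h)}\,dh\ \in\ V^{(n)}((X)).$$
Here $X$ stands for $q_F^{-s}$, and the integral is read as a formal series, as in \cite{Mo} and \cite{DS}. By the Iwasawa decomposition, the integrand has compact support modulo $N_n(F)$ on each set $v_F(\det h)=j$, and vanishes there for $j\ll0$.

Let $I(V)$ be the $A[X^{\pm1}]$-module spanned by the $\Psi(v,\phi)$, and let $I_1(V)$ be the submodule spanned by those with $\phi\in D_0(F^n)$.

\begin{df}
The module of exceptional poles of $V$ at zero is the $A$-module
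$$\cE(V)=I(V)\big/\big(I_1(V)+(X-1)I(V)\big).$$
The residue map $\res_V:V_H\to\cE(V)$ sends $v$ to the class of $\Psi(v,\phi)$, for any $\phi$ with $\phi(0)=1$.
\end{df}

The residue map is well defined because $\Psi(hv,h\phi)=X^{-v_F(\det h)}\Psi(v,\phi)$ for $h\in H$, and it is clearly onto.

\begin{rem}\label{classical}
Let $\pi$ be complex, generic and irreducible. Then $I(\pi)$ and $I_1(\pi)$ are generated by the Euler factors $L_{As}(\pi,s)$ and $L_1(\pi,s)$ of \cite{M10}. By Proposition 2.2 there, $\cE(\pi)\neq0$ exactly when $L_{As}(\pi,s)$ has an exceptional pole at zero. As $\dim\pi_H\leq1$, Matringe's theorem is the assertion that $\res_\pi$ is bijective.
\end{rem}

Let $V_X$ be the module $V[X^{\pm1}]$, with the action of $H$ twisted by $X^{v_F\circ\det}$, and put
$$T(V)=(V_X\otimes D(F^n))_H.$$
The integrals define a surjection $\Psi:T(V)\to I(V)$. The quotient of $T(V)$ by the image of $V_X\otimes D_0(F^n)$ and by $(X-1)T(V)$ is $V_H$. Consequently:
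\begin{equation}\label{crit}
\text{if $\Psi$ is injective on $T(V)$, then $\res_V$ is bijective.}
\end{equation}
Likewise, $\res_V$ is bijective at a maximal ideal $\fm$ of $A$ if $\Psi$ is injective after localisation at $(\fm,X-1)$.

We first treat projective modules. The following lemma is a form of the classical unfolding along the mirabolic subgroup (compare \cite{BP}).

\begin{LM}\label{unfold}
Let $f$ be a locally constant function on $P$ with values in an $\cO$-algebra. Assume that $f$ transforms on the left under $P_n(F)$ by a character of the determinant, and has compact support modulo $P_n(F)$. If
$$\int_{N_n(F)\backslash N}f(up)\psi(u)\,du=0$$
for all $p\in P$, then $f=0$.
\end{LM}

\begin{proof}
We argue by induction, the case $n=1$ being trivial. Fix $p\in P$. The function
$$p'\longmapsto\int_{U_n(F)\backslash U_n(K)}f(up'p)\psi(u)\,du$$
on $P_{n-1}(K)$ satisfies the hypotheses of the lemma, so it is zero. Thus for every $p$, the Fourier transform of the compactly supported function $u\mapsto f(up)$ on $U_n(F)\backslash U_n(K)\simeq F^{n-1}$ vanishes at $\psi$. By equivariance under $G_{n-1}(F)$, it vanishes at every non trivial character. Being locally constant, it is zero.
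\end{proof}

\begin{prop}\label{proj}
If $V$ is a projective $A[G]$-module, then $\Psi$ is injective on $T(V)$.
\end{prop}

\begin{proof}
The assertion passes to direct sums and direct summands. So we can take $V=D(G)\otimes A$, with the action by left translation. To $v\otimes\phi$ we attach the function
$$f(g,y)=\int_Hv(h^{-1}g)\,\phi(yh)\,X^{v_F(\det h)}dh$$
on $G\times F^n$. It is locally constant, takes values in $A[X^{\pm1}]$, has compact support modulo $H$, and satisfies $f(hg,yh^{-1})=X^{v_F(\det h)}f(g,y)$. As $H$ acts freely and properly on $G\times F^n$, this embeds $T(V)$ in the space of such functions.

For $g\in G$, the map $v\mapsto\int_Nv(ug)\psi(u)du$ factors through $V^{(n)}$. Applied to $\Psi(f)$, it gives
$$\int_{N_n(F)\backslash N}f(ug,\eta)\psi(u)\,du.$$
Suppose that $\Psi(f)=0$. Since $P_n(F)\backslash P$ is a closed subspace of $H\backslash G$, Lemma \ref{unfold} applies to $p\mapsto f(pg,\eta)$. Hence $f(g,\eta)=0$ for all $g$. By equivariance $f(g,y)=0$ for $y\neq0$, and $f=0$ by local constancy.
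\end{proof}

For families of irreducible representations we need a finiteness statement.

\begin{LM}\label{fg}
If $V$ is co-Whittaker over $A$, then $T(V)$ is finitely generated over $A[X^{\pm1}]$.
\end{LM}

\begin{proof}
By Theorem \ref{helm} we can take $V=\Gamma$ and $A=\fZ$. We use the subspace $D_0(F^n)=\ind_{P_n(F)}^H1$, the Bernstein--Zelevinsky filtration, and (\ref{frob}). They give a finite filtration of $T(\Gamma)$ whose graded pieces are quotients of the modules
$$(\Gamma^{(k)}\otimes\xi_k\circ\det)_{G_{n-k}(F)},\qquad0\leq k\leq n,$$
where the $\xi_k:F^*\to\cO[X^{\pm1}]^*$ are unramified characters. Over a suitable finite free extension $R$ of $\cO[X^{\pm1}]$, each $\xi_k$ extends to an unramified character of $K^*$. Twisting by such a character does not change the isomorphism class of $\Gamma_{n-k}\otimes R$.

The Jacquet modules of $\Gamma$ are finitely generated. So $\Gamma^{(k)}$ is a direct summand of a finite sum of modules $e'\Gamma_{n-k}\otimes e''\cZ_k$, with $e'$ and $e''$ primitive. By Theorem \ref{cyclic}, the twisted coinvariants of such a module over $R$ are a quotient of $e'\cZ_{n-k}\otimes e''\cZ_k\otimes R$. It remains to note that $e'\cZ_{n-k}\otimes e''\cZ_k$ is finite over $\cZ_n$. Indeed it is of finite type, and by (\ref{gen}) and (\ref{prod}) it is generated by coefficients of monic factors of the $\chi_{n,w}$, which are integral over $\cZ_n$.
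\end{proof}

\begin{prop}\label{fibre}
Let $V$ be co-Whittaker over $A$, let $\fm$ be a maximal ideal of $A$, and put $\pi=V/\fm V$. Suppose that $\pi$ is not distinguished, or that $(\pi\otimes D(F^n))_H$ has dimension at most one over $A/\fm$. Then $\res_V$ is bijective after localisation at $\fm$.
\end{prop}

\begin{proof}
In the first case, $(V_H)_\fm=0$ by Corollary \ref{multone} and Nakayama's lemma. In the second, put $\mathfrak M=(\fm,X-1)$. Then $T(V)_{\mathfrak M}$ is cyclic, by Lemma \ref{fg} and Nakayama's lemma.

Identify $V^{(n)}$ with $A$. If $v$ is a Howe vector with $\bar v=1$, and $\phi$ is the characteristic function of a small ball around $\eta$, then $\Psi(v,\phi)$ is a power of $p$. So $I(V)$ contains $A[X^{\pm1}]$, and $I(V)_{\mathfrak M}$ is faithful. A surjection from a cyclic module onto a faithful one is injective, and we apply the local form of (\ref{crit}).
\end{proof}

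We can now extend Matringe's theorem, which is the case $A=\C$ of part a) below.

\begin{thm}\label{poles}
The residue map is an isomorphism $V_H\simeq\cE(V)$ in each of the following cases.
\begin{description}
\item[a)] $A$ is Noetherian, $\ell$ is invertible in $A$, and $V$ is co-Whittaker with $V/\fm V$ absolutely irreducible for every maximal ideal $\fm$.
\item[b)] $A$ is any $\cO$-algebra, and $V$ is a projective $A[G]$-module.
\item[c)] $V=\Gamma\otimes_\fZ A$, where $A$ is flat over $\fZ\otimes_\cO B$ for some Noetherian $\cO$-algebra $B$, for instance $B=\cO$ or $B=\Fl$.
\end{description}
\end{thm}

\begin{proof}
a) We check the hypothesis of Proposition \ref{fibre} for a distinguished fibre $\pi$. It is defined over a countable field of characteristic zero, and coinvariants commute with extension of scalars. So we can assume that $\pi$ is complex. We then argue as in \cite{M10}. The representation $\pi^\iota:g\mapsto\pi({}^tg^{-1})$ is irreducible and distinguished, and Fourier transform gives
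$$(\pi\otimes D(F^n))_H\simeq(\pi^\iota\otimes|\det|_F\otimes D(F^n))_H.$$
The centre of $H$ acts trivially on $\pi^\iota$, hence $(\pi^\iota\otimes|\det|_F)_H=0$. The right side is therefore a quotient of $(\pi^\iota\otimes|\det|_F\otimes D_0(F^n))_H$. By (\ref{frob}) this is $(\pi^\iota)_{P_n(F)}$, which has dimension one by Proposition \ref{complex} a).

b) This follows from Proposition \ref{proj} and (\ref{crit}).

c) Put $\fZ_B=\fZ\otimes_\cO B$. The $B[G]$-module $\Gamma\otimes_\cO B$ is projective, so $\Psi$ embeds $T(\Gamma\otimes_\cO B)$ in $\fZ_B((X))$. By flatness, $T(V)$ embeds in $\fZ_B((X))\otimes_{\fZ_B}A$. The latter embeds in $A((X))$, because $A$ is a union of finitely presented $\fZ_B$-modules $A_i$, for which $\fZ_B((X))\otimes_{\fZ_B} A_i=A_i((X))$. We conclude by (\ref{crit}).
\end{proof}

\section{Exceptional poles of the universal family}

\subsection{Comparison with parameters of $U(n)$}

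We define the base change morphism $\bc:\mathcal X^U\to\mathcal X$ by $\bc(\varphi)=\varphi|_{W_K}\otimes\mu^{n-1}$. Over $\C$, the semisimplifications of the parameters $\bc(\varphi)$ are exactly the semisimple conjugate-orthogonal representations of $W_K$ (\cite{GGP}, Theorem 8.1).

By Theorem \ref{param} c), the idempotent $e$ cuts out a connected component of $\mathcal X$. Let $\fZ^U$ be the ring of $GL_n$-invariant functions on its inverse image in $\mathcal X^U$. We obtain a homomorphism $\bc^*:\fZ\to\fZ^U$, whose kernel we denote by $\mathfrak J$. As $\fZ^U$ is reduced and flat over $\cO$, the ideal $\mathfrak J$ consists of the elements of $\fZ$ which vanish at all complex semisimple conjugate-orthogonal parameters. Proposition \ref{surj} of the appendix shows that $\fZ^U=\fZ/\mathfrak J$.

\begin{LM}\label{kill}
The ideal $\mathfrak J$ annihilates $V_H$ for every $\cO[G]$-module $V$.
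\end{LM}

\begin{proof}
It is enough to treat $V=D(G)$, with the action by left translation. Then $V_H=D(H\backslash G)$. An element $z\in\mathfrak J$ acts on it as $z^\vee$ acts by right translation, where $z^\vee(\pi)=z(\pi^\vee)$. Conjugate-orthogonal parameters are stable under duality, so $z^\vee$ vanishes at all of them. By Proposition \ref{complex} c), it annihilates $D(H\backslash G)\subset L^2(H\backslash G)$.
\end{proof}

\begin{thm}\label{universal}
For every prime $\ell\neq p$ and every block, there are isomorphisms of $\fZ$-modules
$$\boxed{\ \cE(\Gamma)\ \simeq\ \Gamma_H\ \simeq\ \fZ^U.\ }$$
Consequently, for every $\fZ$-algebra $A$,
$$(\Gamma\otimes_\fZ A)_H\ \simeq\ \cE(\Gamma)\otimes_\fZ A\ \simeq\ A/\mathfrak JA.$$
\end{thm}

\begin{proof}
The first isomorphism is Theorem \ref{poles} b). By Corollary \ref{multone}, $\Gamma_H\simeq\fZ/\mathfrak J'$ for some ideal $\mathfrak J'$, and $\mathfrak J\subset\mathfrak J'$ by Lemma \ref{kill}.

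Conversely, let $z\in\mathfrak J'$. A complex generic irreducible representation $\pi$ in the block is a quotient of $\Gamma\otimes_\cO\C$. Hence $z(\pi)=0$ if $\pi$ is distinguished. Now a semisimple conjugate-orthogonal representation of $W_K$ has the form
$$\bigoplus_j\rho'_j\ \oplus\ \bigoplus_i\big(\rho_i|\ |_K^{s_i}\oplus\rho_i^*|\ |_K^{-s_i}\big),$$
where the $\rho'_j$ are irreducible and conjugate-orthogonal, the $\rho_i$ are irreducible and unitary, and $\rho_i^*$ is the conjugate dual of $\rho_i$. When the $s_i$ are imaginary, this is the parameter of a tempered representation, which is distinguished by Proposition \ref{complex} b). So $z$ vanishes for imaginary $s_i$, and then for all $s_i$ by Zariski density. Thus $z\in\mathfrak J$.

The last assertion holds because coinvariants commute with tensor products.
\end{proof}

\subsection{Applications and examples}

Let $V$ be any co-Whittaker module over $A$. By Theorems \ref{helm} and \ref{universal}, $V_H$ is a quotient of $\cE(\Gamma)\otimes_\fZ A$. So every invariant linear form on $V$ is a specialisation of the residue at the exceptional pole of $\Gamma$. In a supercuspidal block this describes $V_H$ completely.

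\begin{cor}\label{cusp}
Suppose that $e$ is the block of a supercuspidal $\Fl$-representation. Then every co-Whittaker module $V=eV$ over $A$ satisfies $V_H\simeq A/\mathfrak JA$. In other words, $V_H$ is the largest quotient of $A$ in which the homomorphism $\fZ\to A$ factors through $\fZ^U$.
\end{cor}

\begin{proof}
The kernel of $\Gamma\otimes_\fZ A\to V$ has zero $n$-th derivative. Its proper Jacquet modules vanish, since it lies in this block. So it is zero.
\end{proof}

\begin{cor}\label{points}
Let $x:\fZ\to\kappa$ be a homomorphism to an algebraically closed field, of characteristic $0$ or $\ell$. The following are equivalent.
\begin{description}
\item[i)] The universal family has an exceptional pole at $x$, that is $\cE(\Gamma)\otimes_{\fZ,x}\kappa\neq0$.
\item[ii)] Some irreducible $\kappa$-representation on which $\fZ$ acts by $x$ is distinguished.
\item[iii)] The semisimple parameter attached to $x$ is the semisimplification of $\bc(\varphi)$ for some $\varphi\in\mathcal X^U(\kappa)$.
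\end{description}
\end{cor}

\begin{proof}
The map from an affine scheme to its quotient by $GL_n$ is onto on geometric points. So iii) means that $x(\mathfrak J)=0$, which is equivalent to i) by Theorem \ref{universal}. If it holds, then $\Gamma\otimes_{\fZ,x}\kappa$ is distinguished. It has finite length, so one of its irreducible subquotients is distinguished. Conversely, ii) implies $x(\mathfrak J)=0$ by Lemma \ref{kill}.
\end{proof}

We also obtain the analogue for $H\backslash G$ of the theorem of Helm and Moss.

\begin{cor}\label{centre}
For every $\cO$-algebra $B$, the action of the Bernstein centre induces an isomorphism
$$\fZ^U\otimes_\cO B\ \simeq\ \operatorname{End}_{B[G]}\big(e\,D(H\backslash G)\otimes_\cO B\big).$$
\end{cor}

\begin{proof}
Put $S=eD(H\backslash G)\otimes B$. Inversion on $G$ identifies $D(H\backslash G)^{(n)}$ with $(\ind_N^G\psi^{-1})_H\simeq(\Gamma_n)_H$, and exchanges $z$ with $z^\vee$. Since duality preserves conjugate-orthogonal parameters, Theorem \ref{universal} gives $S^{(n)}\simeq\fZ^U\otimes B$. It therefore suffices to show that an endomorphism of $S$ which is zero on $S^{(n)}$ is zero.

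The image $S'$ of such an endomorphism has zero $n$-th derivative. So the map $f\mapsto\int_{N_n(F)\backslash N}f(u)\psi(u)^{-1}du$ vanishes on $S'$. By Lemma \ref{unfold}, applied with $\psi^{-1}$, every element of $S'$ vanishes at $1$. As $S'$ is stable under $G$, it is zero.
\end{proof}

The following examples show that in Theorem \ref{poles} a), neither the invertibility of $\ell$ nor the irreducibility of the fibres can be dropped.

\begin{description}
\item[i)] Take $n=1$, $K/F$ unramified, and $\ell$ dividing $q_F-1$. The trivial character over $\Fl$ is distinguished. The unit group of $F$ has volume zero in $\Fl$, so all the integrals are Laurent polynomials and $\cE=0$. This is the phenomenon found in \cite{KM}.

Now let $\Delta$ be the $\ell$-Sylow subgroup of $R_K^*$, and put $\Delta_F=\Delta\cap F$ and $A=\Fl[\Delta]$. Let $V$ be the character $K^*\to\Delta\subset A^*$ which is trivial on $\varpi$ and is the projection on $R_K^*$. It is a nilpotent deformation of the trivial character. The module $I(V)$ is generated by $1$ and $(\sum_{\delta\in\Delta_F}\delta)/(1-X)$. Hence $\cE(V)\simeq\Fl[\Delta/\Delta_F]\simeq V_H$, and the pole has reappeared.

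\item[ii)] Take $n=2$, and let $V=\Gamma\otimes_\fZ\C$ be the fibre at the parameter $|\ |_K^{1/2}\oplus|\ |_K^{-1/2}$. It is distinguished by Theorem \ref{universal}. Its Whittaker functions are those of its quotient, the Steinberg representation. The Asai $L$-function of the latter is $L(1_{F^*},s+1)L(\eta_{K/F},s)$ (\cite{M10}, Section 3.2), which is regular at zero. So $\cE(V)=0$.
\end{description}

\begin{concl}
Matringe's criterion does not hold for every generic family, by the examples above. It holds, as an isomorphism of modules, for the universal family from which all others are obtained, for its flat base changes, and for all Noetherian families of generic irreducible representations in characteristic zero. For a co-Whittaker module $V$ which is a proper quotient of $\Gamma\otimes_\fZ A$, we have proved that $V_H$ is cyclic and annihilated by $\mathfrak J$. We have not described its full annihilator in terms of Langlands parameters. Example ii) shows that this annihilator is not determined by the homomorphism $\fZ\to A$.
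\end{concl}

\section{Appendix. Invariants of unitary parameters}

Let $E$ be the standard representation of $GL_n$. We use the following case of Zubkov's theorem on mixed representations of quivers \cite{Zu}, valid over any infinite field. Let $GL_n$ act on a finite tuple of linear maps, each of type $E\to E$, $E^*\to E$ or $E\to E^*$. Consider the endomorphisms of $E$ obtained by composing these maps and their transposes. Then the coefficients of their characteristic polynomials generate the ring of polynomial invariants.

The same statement holds over $\cO$. Indeed, in each degree the invariants over $\cO$ form a finite $\cO$-module, whose reduction embeds in the invariants over $\Fl$, and Nakayama's lemma applies.

\begin{prop}\label{surj}
The homomorphism $\bc^*:\fZ\to\fZ^U$ is onto.
\end{prop}

\begin{proof}
The $L$-group of $U(n)$ is $GL_n\rtimes\{1,c\}$, with $cgc=\Xi\,{}^tg^{-1}\,\Xi^{-1}$ for a matrix $\Xi\in GL_n(\mathbb Z)$ satisfying ${}^t\Xi=\pm\Xi$. It acts on the induced representation $E\oplus E^*$. For $g\in GL_n$ and $b=g\Xi$, the elements $g$, $gc$ and $(gc)^{-1}$ act respectively by
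$$\begin{pmatrix}g&0\\0&{}^tg^{-1}\end{pmatrix},\qquad\begin{pmatrix}0&b\\ \pm{}^tb^{-1}&0\end{pmatrix},\qquad\begin{pmatrix}0&\pm{}^tb\\ b^{-1}&0\end{pmatrix}.$$

A connected component of the $r$-th power of the $L$-group is thus a space of tuples of isomorphisms $g_j:E\to E$ and $b_i:E^*\to E$. An invariant function $f$ on it has the form
$$f=f_0\prod_j\det(g_j)^{-a}\prod_i\det(b_i)^{-a},$$
with $f_0$ polynomial and $a\geq0$. Introduce new variables $b'_i:E\to E^*$. Then $f_0\prod_i\det(b'_i)^a$ is a polynomial invariant. We apply Zubkov's theorem to it, and specialise $b'_i$ to $b_i^{-1}$. By the matrices displayed above, each endomorphism of $E$ which occurs is, up to sign, a word in the given $r$ elements of the $L$-group and their inverses, and this word lies in $GL_n$. So $f$ is a polynomial in the coefficients of the characteristic polynomials of such words.

By Theorem \ref{param} b), $\fZ^U$ is therefore generated over $\cO$ by the coefficients of the characteristic polynomials of the $\varphi(w)$ with $w\in W_K$. Up to powers of the unit $\mu(w)$, these are the images under $\bc^*$ of the coefficients of $\chi_{n,w}$.
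\end{proof}

\end{document}
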